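\documentclass[10pt,a4paper,conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{\bf Lemma}
\newtheorem{theorem}{\bf Theorem}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Sharper Analytic Upper Bounds on $A(n,3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The size of binary single-error-correcting codes is bounded by combining
Delsarte's inequality with a congruence modulo three and a count of edges
in local graphs. For $n\equiv 9 \pmod{12}$ the correction term in the bound
of Mounits, Etzion, and Litsyn is multiplied by a factor tending to $8.5$,
and the bound is extended to $n\equiv 8\pmod{12}$. Smaller gains are
obtained for $n\equiv10\pmod{12}$, and over the Best--Brouwer bound at every
length where it is not attained. The new record bounds $A(19,3)\le 26157$,
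$A(20,3)\le 43562$, and $A(21,3)\le 87124$ are proved.
\end{abstract}

\section{Introduction}

The largest size of a binary code whose length is $n$ and whose distance is
at least $d$ is written $A(n,d)$. Tables of its known values and bounds are
kept in \cite{Br}. This paper deals with $d=3$, where sphere packing gives
$A(n,3)\le 2^n/(n+1)$.

Throughout, $m$ is the smallest multiple of $4$ which is larger than $n$.
Using Delsarte's linear programming (LP) method \cite{Del}, Best and Brouwer
\cite{BeBr} proved that
\begin{equation}\label{BB}
A(n,3)\le \frac{2^n}{m}.
\end{equation}
Hamming codes, shortened at most three times, attain (\ref{BB}) when $m$ is
a power of two. When $3$ divides $m$ more can be said. For
$n\equiv 11\pmod{12}$ the Johnson bound \cite{Joh} adds $8/(n-1)$ to the
denominator. Mounits, Etzion, and Litsyn \cite[Theorems 7 and 10]{MEL}
treated two further classes. For $n\equiv 9\pmod{12}$ they obtained
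\begin{equation}\label{MEL9}
A(n,3)\le \frac{2^n}{n+3+\frac{4}{n^2-3}},
\end{equation}
and for $n\equiv 10\pmod{12}$ they obtained
\begin{equation}\label{MEL10}
A(n,3)\le \frac{2^n}{n+2+\frac{8}{n+3}}.
\end{equation}
We know of no analytic bound of this kind for $n\equiv 8\pmod{12}$. For
individual short lengths the LP bound was lowered by Haas \cite{Haas}, and
recently by Chen, Zhu, and Long \cite{CZL} and by Tseng and Yu \cite{TY},
who use the integrality of coset counts.

Our main result, Theorem \ref{main}, is that for $n\equiv 8,9\pmod{12}$
\[
A(n,3)\le \frac{2^n}{m+\frac{34}{m^2}}.
\]
We also sharpen (\ref{MEL10}), and we improve on (\ref{BB}) whenever $m$ is
not a power of two.

The closest method is that of Liu \cite{Liu}, for distance six. He attaches
an integer-valued residual to a dual LP polynomial, shows by congruences
that it is often nonzero, and bounds its norm through the largest
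eigenvalue. The function $u$ below is the same kind of residual, and
Theorems \ref{ten} and \ref{allp} use that estimate. The new ingredient is
to replace the largest eigenvalue by local weights, and to show that these
weights are small wherever the congruence is satisfied economically.

For the notation which follows, let $n$ be even. Let $\cE$ be the group of
the $2^n$ even weight words of length $n+1$. A parity bit turns an $(n,M,3)$
code into a set $\cC\subseteq\cE$ of $M$ words, no two at distance $2$. We
write $f$ for the indicator function of $\cC$, and
$\ip{\phi}{\psi}=\sum_{x\in\cE}\phi(x)\psi(x)$.

Put $s_0=0$, and for $1\le i\le n+1$ let $s_i\in\cE$ be the complement of
the $i$th unit vector. The sums $s_i+s_j$ with $1\le i<j$ are the words of
weight $2$. We define symmetric operators by
\[
(B\phi)(x)=\sum_{i\ge1}\phi(x+s_i),\quad
(T\phi)(x)=\!\sum_{1\le i<j}\!\phi(x+s_i+s_j),
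\]
so that $B^2=(n+1)I+2T$. Since $n+1$ is odd, the characters of $\cE$ are
indexed by the even subsets $J$ of the coordinates, and $B$ has eigenvalue
$n+1-2|J|$ on the character of $J$. Thus every eigenvalue $\lambda$ of $B$
satisfies
\begin{equation}\label{spec}
\lambda\equiv n+1 \pmod 4,\qquad 1-n\le\lambda\le n+1.
\end{equation}
At most one of the words $x+s_i$, $i\ge1$, is a codeword. The pairs
$\{i,j\}$ counted by $Tf(x)$ are disjoint, and there are none if $x\in\cC$.
Hence
\begin{equation}\label{pack}
Bf\le 1,\qquad Tf\le \tfrac n2(1-f).
\end{equation}

\section{The Residual of a Code}\label{residual}

In this section $n$ is a positive multiple of $4$, so $m=n+4$. Let
\[
K=\tfrac12(B-I)(B+3I)=\tfrac{n-2}{2}I+B+T.
\]
Its entries are nonnegative integers and its row sums are $nm/2$. By
(\ref{spec}), $B$ has no eigenvalue strictly between $-3$ and $1$, so $K$ is
positive semidefinite. The \emph{residual} of $\cC$ is the integer-valued
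function
\[
u=\tfrac n2-Kf .
\]
Its sum over $\cE$ is
\begin{equation}\label{U}
U=\tfrac n2\,(2^n-mM).
\end{equation}
By (\ref{pack}) we have $u=1-Bf\ge0$ on $\cC$, and $u=\frac n2-Tf-Bf\ge-1$
outside $\cC$.

Let $S_+$ and $S_-$ be the sets on which $u>0$ and $u=-1$, respectively. If
$x$ lies in $S\in\{S_+,S_-\}$, its \emph{local weight} is
\[
w(x)=\sum_{z\in S}K(x,z).
\]
Note that $0<\frac{n-2}{2}\le w(x)\le nm/2$.

\begin{theorem}\label{energy}
If $4$ divides $n$, then every $(n,M,3)$ code satisfies
\[
\sum_{x:\,u(x)\ne0}\frac{u(x)^2}{w(x)}\le \frac Um .
\]
\end{theorem}

\begin{IEEEproof}
Denote the left side by $Q$, and put $F=f-1/m$. Then $KF=-u$. As $u\ge0$ on
$\cC$,
\[
\ip{F}{KF}=\frac Um-\ip fu\le\frac Um .
\]
Let $g=u/w$ where $u\neq 0$, and $g=0$ elsewhere, so that $\ip ug=Q$. In
$\ip g{Kg}$ the pairs of opposite sign contribute at most zero. For a pair
of equal sign we use $g(x)g(z)\le\frac12(g(x)^2+g(z)^2)$. This gives
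$\ip g{Kg}\le\sum g(x)^2w(x)=Q$. Therefore
\[
0\le\ip{F+g}{K(F+g)}\le \frac Um-2Q+Q .
\]
\end{IEEEproof}

\smallskip\noindent
\underline{\emph{Example 1}}: Theorem \ref{energy} implies $U\ge0$. By
(\ref{U}) this is (\ref{BB}) for $n\equiv0\pmod4$. The other lengths follow
from
\begin{equation}\label{double}
A(n+1,3)\le 2A(n,3).
\end{equation}

\section{Lengths Congruent to 8 and 9 Modulo 12}\label{eightnine}

We now take $n\equiv8\pmod{12}$ and put $k=n+2$. Let $D=I+B$, that is,
$(D\phi)(y)=\sum_{i=0}^{k-1}\phi(y+s_i)$. We call the $k$ words $y+s_i$ the
\emph{neighbourhood} of $y$. The first lemma shows that the residual is
nonzero in every neighbourhood.

\begin{lemma}\label{cover}
For each $y\in\cE$ we have $Du(y)\equiv1\pmod3$. Consequently the
neighbourhood of $y$ contains a word of $S_+$ or at least two words of
$S_-$.
\end{lemma}

\begin{IEEEproof}
$B$ is a sum of commuting involutions, so $B^3\equiv B\pmod 3$. Hence
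$2DK\equiv B^3-B\equiv0$, and $Du\equiv kn/2\equiv1\pmod 3$. If the
neighbourhood misses $S_+$, then $-Du(y)$ is the number of its words in
$S_-$, and this number is $2$ modulo $3$.
\end{IEEEproof}

\smallskip
Let $x$ lie in $S\in\{S_+,S_-\}$. Define a graph $G_x$ on the vertices
$0,1,\ldots,k-1$ by joining $i\neq j$ when $x+s_i+s_j\in S$. Let $d_i$ be
its degrees and $E$ its number of edges. The neighbourhood of $x+s_i$
contains exactly $1+d_i$ words of $S$. Since $2K=D^2-4I$, it follows that
\begin{equation}\label{wE}
2w(x)=k-4+2E .
\end{equation}
The \emph{share} of $x$ is
\[
\kappa(x)=
\begin{cases}
\sum_{i}\frac1{1+d_i} & \text{if } x\in S_+,\\[3pt]
\sum_{i:\,d_i\ge1}\frac1{1+d_i} & \text{if } x\in S_-.
\end{cases}
\]
The sum of the shares over $S_+$ counts the words whose neighbourhood meets
$S_+$. The sum over $S_-$ counts the words whose neighbourhood has at least
two words of $S_-$. By Lemma \ref{cover},
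\begin{equation}\label{shares}
\sum_{x:\,u(x)\ne0}\kappa(x)\ge2^n .
\end{equation}
The next lemma states that a large share forces a small local weight.

\begin{lemma}\label{graph}
If $x\in S_+$, then $z=k-\kappa(x)$ lies in $[0,k]$ and $2w(x)\le z^2+2n$.
If $x\in S_-$, then $z=k-2\kappa(x)$ lies in $[0,k]$ and
$2w(x)\le z^2+4n+4$.
\end{lemma}

\begin{IEEEproof}
For any numbers $t_i\in[0,1]$ we have $1\le t_it_j+(1-t_i)+(1-t_j)$. Summing
over the edges of $G_x$ gives
\[
2E\le\Bigl(\sum_i t_i\Bigr)^2+\sum_i\bigl(2d_i(1-t_i)-t_i^2\bigr).
\]
For $x\in S_+$ choose $t_i=d_i/(d_i+1)$. Then $\sum t_i=z$, and the $i$th
term of the last sum is $2t_i-t_i^2\le1$. Thus $2E\le z^2+k$.

For $x\in S_-$ choose $t_i=1$ if $d_i=0$, and $t_i=(d_i-1)/(d_i+1)$
otherwise. Again $\sum t_i=z$. The $i$th term is $-1$ in the first case, and
$2+2t_i-t_i^2\le3$ in the second. Thus $2E\le z^2+3k$.

Both claims now follow from (\ref{wE}).
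\end{IEEEproof}

\smallskip
Combining (\ref{shares}) and Lemma \ref{graph} with Theorem \ref{energy}
leads to a bound with two free parameters.

\begin{theorem}\label{param}
Let $n\equiv8\pmod{12}$ and $k=n+2$. Suppose that $\alpha\ge0$ and $\beta>0$
satisfy, for all $z\in[0,k]$,
\begin{align}
(k-\alpha-z)(z^2+2n)&\le2\beta,\label{c1}\\
(k+2\alpha-z)(z^2+4n+4)&\le4\beta.\label{c2}
\end{align}
Then
\[
A(n,3)\le\frac{2^n}{m}\left(1-\frac{2m}{n(\beta+\alpha m)}\right).
\]
\end{theorem}

\begin{IEEEproof}
By Lemma \ref{graph}, (\ref{c1}) gives $\kappa\le\alpha+\beta/w$ on $S_+$,
and (\ref{c2}) gives $\kappa\le-\alpha+\beta/w$ on $S_-$. Since $u\ge1$ on
$S_+$ and $u=-1$ on $S_-$, in both cases
\[
\kappa\le\alpha u+\beta u^2/w .
\]
We sum this inequality and apply (\ref{shares}) and Theorem \ref{energy} to
get $2^n\le(\alpha+\beta/m)U$. It remains to substitute (\ref{U}).
\end{IEEEproof}

\begin{theorem}\label{main}
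For $n\equiv8\pmod{12}$
\[
A(n,3)\le\frac{2^n}{n+4+\frac{34}{(n+4)^2}},
\]
and for $n\equiv9\pmod{12}$
\[
A(n,3)\le\frac{2^n}{n+3+\frac{34}{(n+3)^2}}.
\]
\end{theorem}

\begin{IEEEproof}
By (\ref{double}) it is enough to treat $n\equiv8\pmod{12}$, where $k\ge10$.
For $a>0$ and $z\ge0$ put $\zeta=z-2a/3$. Then
\[
(a-z)z^2=\tfrac{4}{27}a^3-\zeta^2\left(z+\tfrac a3\right)
\le\tfrac4{27}a^3-\tfrac a3\zeta^2 .
\]
Adding $(a-z)b=ab/3-b\zeta$ and maximizing over $\zeta$ yields
\begin{equation}\label{cubic}
(a-z)(z^2+b)\le\frac{4a^3}{27}+\frac{ab}{3}+\frac{3b^2}{4a}.
\end{equation}
Choose
\[
\alpha=\frac k{13},\qquad \beta=\frac{k^3}{17}+\frac{k^2}{2}+2k .
\]
Apply (\ref{cubic}) with $a=12k/13$ and $b=2n\le2k$. The left side of
(\ref{c1}) is at most
\[
\tfrac{256}{2197}k^3+\tfrac{8}{13}k^2+\tfrac{13}{4}k\le2\beta .
\]
Apply it with $a=15k/13$ and $b=4n+4\le4k$. The left side of (\ref{c2}) is
at most
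\[
\tfrac{500}{2197}k^3+\tfrac{20}{13}k^2+\tfrac{52}{5}k\le4\beta ,
\]
where the inequality holds for $k\ge6$. Finally, since $m=k+2$ and $n=k-2$,
\[
\beta+\alpha m\le\frac{k^3+10k^2+44k}{17}\le\frac{m^4}{17n}.
\]
Theorem \ref{param} now gives
\[
A(n,3)\le \frac{2^n}{m}\Bigl(1-\frac{34}{m^3}\Bigr)
\le\frac{2^n}{m+34/m^2}.
\]
\end{IEEEproof}

\smallskip
The correction term for $n\equiv9\pmod{12}$ is more than four times the one
in (\ref{MEL9}) at every length, and the ratio tends to $8.5$. For $n=8$
Theorem \ref{main} gives $A(8,3)\le20$, which is the exact value.

\smallskip\noindent
\underline{\emph{Example 2}}: Let $n=20$, $\alpha=1.55$, and $\beta=781$. On
$[0,22]$ the cubics
\[
(20.45-z)(z^2+40),\qquad (25.1-z)(z^2+84)
\]
have their maxima near $z=12.57$ and $z=14.85$, and these maxima are less
than $1561$ and $3122$. So (\ref{c1}) and (\ref{c2}) hold. Theorem
\ref{param} and (\ref{double}) give
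\[
A(20,3)\le43562,\qquad A(21,3)\le87124 .
\]
The earlier records were $43681$ \cite{CZL,TY} and $87333$ \cite{MEL}.

\smallskip
One would like a correction term of order $1/n$ in Theorem \ref{main}, as in
(\ref{MEL10}). We have not been able to prove this. The obstacle is the set
$S_-$. For a code in which it is empty, Lemma \ref{cover} gives $kU\ge2^n$,
and hence a correction of at least $2/n$.

\section{Lengths Congruent to 10 Modulo 12}

Here $m=n+2$. Put $\Delta=2^n-mM$ and $a=\ip f{Bf}$. Our first step is the
counting argument behind (\ref{MEL10}) in \cite{MEL}, which we restate in
the present notation.

\begin{lemma}\label{count}
If $n\equiv10\pmod{12}$, then $n\Delta\ge8M-6a$.
\end{lemma}

\begin{IEEEproof}
For $c\in\cC$ let $r(c)$ be the number of triples
$\{i,j,l\}\subseteq\{1,\ldots,n+1\}$ with $c+s_i+s_j+s_l\in\cC$. No two of
these triples share a pair, and if $c+s_i\in\cC$ then none contains $i$. For
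$n\equiv4\pmod 6$, a family of triples with no repeated pair has at most
$(n^2+n-8)/6$ members on $n+1$ points, and at most $(n^2-2n-2)/6$ members on
$n$ points \cite[p. 529]{MaSl}. Therefore
\[
6r(c)+3n\,Bf(c)\le n^2+n-8+6\,Bf(c).
\]
We have $BTf(c)=3r(c)+n\,Bf(c)$, so summing over $\cC$ gives
\[
2\ip{Tf}{Bf}+na\le(n^2+n-8)M+6a .
\]
On the other hand, by (\ref{pack}),
\begin{align*}
0&\le\ip{n(1-f)-2Tf}{1-Bf}\\
&=n2^n-n(2n+3)M+na+2\ip{Tf}{Bf}.
\end{align*}
The two inequalities together prove the lemma.
\end{IEEEproof}

\begin{theorem}\label{ten}
For $n\equiv10\pmod{12}$
\[
A(n,3)\le\frac{2^n}{n+2+\dfrac{8}{n+3-\frac{18}{n+2}}}.
\]
\end{theorem}

\begin{IEEEproof}
Let
\[
K'=\tfrac12(B+I)(B-3I)=\tfrac{n-2}2I-B+T .
\]
Its row sums are $L=m(n-2)/2$, and by (\ref{spec}) its eigenvalues lie in
$[0,L]$. Put $F=f-1/m$ and $u'=\frac{n-2}{2}-K'f=-K'F$. The function $u'$ is
integer-valued, equals $Bf$ on $\cC$, and has sum $U'=(n-2)\Delta/2$. Hence
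\[
U'\le\ip{u'}{u'}\le L\ip F{K'F}=L\Bigl(\frac{U'}{m}-a\Bigr).
\]
This means that $a\le(n-4)\Delta/(2m)$. By Lemma \ref{count},
\[
8M\le\Bigl(n+\frac{3(n-4)}{n+2}\Bigr)\Delta
=\Bigl(n+3-\frac{18}{n+2}\Bigr)\Delta ,
\]
and the result follows from $2^n/M=m+\Delta/M$.
\end{IEEEproof}

\smallskip
Theorem \ref{ten} is stronger than (\ref{MEL10}) for every
$n\equiv10\pmod{12}$, although only in a lower order term. At $n=22$ it does
not reach the value $172361$, which was computed by LP in \cite{MEL}.

\section{Generalization to Other Odd Primes}

The congruence of Lemma \ref{cover} has an analogue for each odd prime
divisor of $m$, with larger neighbourhoods. The resulting bound is the
counterpart for distance three of the modular estimates in \cite{Liu}. Write
$V(N,r)=\sum_{i=0}^r\binom Ni$.

\begin{theorem}\label{allp}
If an odd prime $p$ divides $m$, then
\[
A(n,3)\le\frac{2^n}{m}\left(1-\frac{4}{(m-4)^2\,V(m-3,p-2)}\right).
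\]
\end{theorem}

\begin{IEEEproof}
By (\ref{double}) we may assume $n=m-4$, and use the notation of Section
\ref{residual}. Over the field with $p$ elements let
\[
R(z)=\frac{z^p-z}{(z-1)(z+3)},
\]
a polynomial of degree $p-2$ with $R(-3)\ne0$. As $B^p\equiv B\pmod p$, we
have $R(B)K\equiv0$. Since $n+1\equiv-3\pmod p$, at every word
\[
R(B)u\equiv R(-3)\,n/2\not\equiv0\pmod p .
\]
So for each $y\in\cE$ the residual is nonzero at a word which differs from
$y$ by a sum of at most $p-2$ of the $s_i$. Hence $u$ is nonzero at
$2^n/V(n+1,p-2)$ words or more. Theorem \ref{energy} and $w\le nm/2$ give
\[
U\ge\frac{2^{n+1}}{n\,V(n+1,p-2)},
\]
and we conclude by (\ref{U}).
\end{IEEEproof}

\smallskip
Theorem \ref{allp} applies at every length where (\ref{BB}) is not attained.
For a fixed $p$ it adds a term of order $n^{-(p-1)}$ to the denominator. For
$p=3$ this term is asymptotic to $4/n^2$, as in (\ref{MEL9}), so the gain in
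Theorem \ref{main} is due to the local weights.

When $n+1=m$, one can apply a congruence directly to the holes, as Habsieger
\cite{Hab} did for the excess of a covering code. We combine it with a
parity condition in the case $n=19$, $p=5$.

\begin{theorem}\label{nineteen}
$A(19,3)\le26157$.
\end{theorem}

\begin{IEEEproof}
Extend the code to an even weight code of length $20$. Call an odd weight
word a \emph{hole} if it is adjacent to no codeword. There are $2^{19}-20M$
holes. Fix an odd weight word $y$, and let $\cF$ be the family of the
supports of $y+h$, where $h$ is a hole within distance $4$ of $y$.

There are $5036$ odd weight words within distance $4$ of $y$, and each
codeword is adjacent to $0$, $5$, or $20$ of them. Thus
$|\cF|\equiv1\pmod5$.

Every even weight word is adjacent to an even number of holes. This is clear
for a codeword, and for any other word the codewords at distance $2$ cover
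its $20$ neighbours in disjoint pairs. So each set of size $1$ or $3$
differs in exactly one element from an even number of members of $\cF$. We
claim that $|\cF|\ge11$, for which it suffices to exclude $|\cF|\in\{1,6\}$.

If $\emptyset\in\cF$, then each point lies in a pair of $\cF$, and there are
at least $10$ pairs.

Suppose that $\emptyset\notin\cF$, that $\{i,j\}\in\cF$, and that
$|\cF|\le6$. Each point lies in an even number of pairs, so the pairs cover
at most $6$ points. For each of the other points $l$, the triple $\{i,j,l\}$
contains just one pair of $\cF$, and so lies in a quadruple of $\cF$. There
are at least $14$ such points, which requires $7$ quadruples, a
contradiction.

Finally, suppose that $\cF$ consists of quadruples. Each triple lies in an
even number of them, so $|\cF|\neq1$. Assume that $|\cF|=6$. Deleting a
point from the quadruples which contain it leaves triples that cover each
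pair an even number of times. A nonempty family of such triples has at least
$4$ members. Hence the quadruples use at most $24/4=6$ points. Five points
carry only five quadruples, so there are six points, each in four
quadruples. The complements of the quadruples then form a $2$-regular graph
on these points, in which any three vertices span an even number of edges.
But an edge, together with a vertex adjacent to neither of its ends, spans
exactly one. This proves the claim.

Summing over $y$ gives $5036\,(2^{19}-20M)\ge11\cdot2^{19}$, that is,
$M\le26157$.
\end{IEEEproof}

\smallskip
The earlier bounds on $A(19,3)$ were $26168$ \cite{Haas} and $26162$
\cite{TY}.

\end{document}
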